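\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ep{\varepsilon}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\bL{\mathbf{L}}

\begin{document}

\title[A short proof of the MDP for multi-scale McKean--Vlasov SDEs]{Multi-Scale McKean--Vlasov SDEs: A Short Proof of the Moderate Deviation Principle in Both Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H10; secondary 60F10}
\keywords{McKean--Vlasov SDEs, moderate deviation principle, multi-scale, corrector, G\"artner--Ellis theorem}

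\begin{abstract}
We give a short, self-contained proof of the moderate deviation principle of Hong, Li and Li for slow--fast McKean--Vlasov equations with noise intensity $\delta$ and time scale separation $\ep$. One argument covers both regimes, $\ep/\delta\to0$ and $\ep/\delta\to\gamma\in(0,\infty)$. We evaluate the solution of the Poisson equation along the deterministic averaged path and average it over a time window of length $\sqrt\ep$. With this corrector, the ordinary It\^o formula turns the equation for the deviation process into a linear equation driven by a martingale with bounded integrand. The proof uses no controlled processes, no occupation measures, and no derivatives of the Poisson solution in the slow variable or in the measure. It also removes the ellipticity assumption in the second regime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A moderate deviation principle (MDP) gives the exponential cost of fluctuations that are larger than those of the central limit theorem but still tend to zero. Its rate function is usually quadratic, with the covariance of the Gaussian limit. This suggests a way to prove it: show that the process is close to a linear function of a martingale, and identify the bracket of that martingale.

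For multi-scale diffusions, Liptser and Spokoiny \cite{LS} and Guillin \cite{Gu} studied moderate deviations when the fast motion is autonomous. Guillin and Liptser \cite{GL} treated integral functionals of a coupled system with uniformly elliptic fast motion. They combined the corrector method \cite{PSV}, the parameter regularity of the Poisson equation \cite{PV}, and Puhalskii's theorem on semimartingales \cite{Pu}. Morse and Spiliopoulos \cite{MS} instead used stochastic control and the viable pairs of Dupuis and Spiliopoulos \cite{DS}. Recently, Qian and Yin \cite{QY} used exponential equivalence to obtain an MDP for stochastic evolution equations in an independent or finite-state fast environment.

This paper concerns the multi-scale McKean--Vlasov system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\delta_t&=b(X^\delta_t,\cL_{X^\delta_t},Y^\delta_t)\,dt+\sqrt\delta\,\sigma(X^\delta_t,\cL_{X^\delta_t})\,dW^1_t, & X^\delta_0&=x_0\in\RR^n,\\
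dY^\delta_t&=\frac1\ep f(X^\delta_t,\cL_{X^\delta_t},Y^\delta_t)\,dt+\frac1{\sqrt\ep}\,g(X^\delta_t,\cL_{X^\delta_t},Y^\delta_t)\,dW^2_t, & Y^\delta_0&=y_0\in\RR^m,
\end{aligned}\right.
\end{equation}
on $[0,T]$. Here $W=(W^1,W^2)$ is a standard Brownian motion in $\RR^{d_1+d_2}$, $\cL_\xi$ is the law of $\xi$, and $\ep=\ep(\delta)$. As $\delta\to0$, the slow component approaches the solution $\bar X$ of an averaged ordinary differential equation. We study
\begin{equation}\label{dev}
Z^\delta:=\frac{X^\delta-\bar X}{\lambda},\qquad\text{where }\lambda=\lambda(\delta)\to0\ \text{ and }\ a:=\frac{\lambda^2}{\delta}\to\infty,
\end{equation}
under the assumption that
\begin{equation}\label{reg}
\gamma:=\lim_{\delta\to0}\frac\ep\delta\in[0,\infty).
\end{equation}
The case $\gamma=0$ is Regime 1, and the case $\gamma>0$ is Regime 2.

R\"ockner, Sun and Xie \cite{RSX} proved the averaging principle for this model with $\delta=1$. Hong, Li, Liu and Sun \cite{HLLS} proved a central limit theorem and a large deviation principle (LDP); see \cite{HHLY} for an LDP when the law of the fast variable also enters. The MDP in both regimes is due to Hong, Li and Li \cite{HLL}, and we know of no other proof of it. Their proof uses a weak convergence criterion in Regime 1. In Regime 2 it uses occupation measures, viable pairs and nearly optimal feedback controls. Both parts rely on It\^o's formula on Wasserstein space, on the regularity of the Poisson equation in $(x,\mu)$ from \cite{RSX}, and on the averaging rate from \cite{HLLS}.

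Our proof uses none of these. Let $\Phi(x,\mu,y)$ solve the Poisson equation for $b$. In place of the usual corrector $\Phi(X^\delta_t,\cL_{X^\delta_t},Y^\delta_t)$ we use $\Psi(t,Y^\delta_t)$, where
\[
\Psi(t,y)=\frac1{\sqrt\ep}\int_t^{t+\sqrt\ep}\Phi(\bar X_r,\delta_{\bar X_r},y)\,dr .
\]
This is a deterministic function of $(t,y)$, and it is $C^1$ in $t$ by construction. The fast generator is still evaluated at $X^\delta_t$, so the Poisson equation does not hold exactly. The mismatch is useful: it supplies the linear term of the limiting equation. One application of It\^o's formula gives
\[
Z^\delta_t=\int_0^tH^\delta_sZ^\delta_s\,ds+\frac1{\sqrt a}\int_0^tG^\delta_s\,dW_s+\text{(negligible remainder)},
\]
with bounded $H^\delta$ and $G^\delta$. The same identity gives the averaging rate. Applied to smooth test functions, it also averages $H^\delta$ and $G^\delta G^{\delta*}$. The G\"artner--Ellis theorem and the contraction principle then finish the proof, whatever the value of $\gamma$.

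Several ingredients are known. The reduction to a martingale with an averaged bracket is the strategy of \cite{GL}, which is the closest earlier work in method. Proposition \ref{mart} is a special case of the martingale results of \cite{Pu} (see also \cite{De}), and we include a direct proof. Mollifying a corrector in its parameter is a device of R\"ockner, Sun and Xie \cite{RSX2} and R\"ockner and Xie \cite{RX}. Formula \eqref{resp} is the usual linear response formula; compare \cite{RX}. Our contribution is to place the corrector on the averaged path, so that these steps come from one identity (Lemma \ref{corr}) requiring only $y$-derivatives of $\Phi$. From the literature we use only the textbook facts listed in Subsection \ref{tools}.

Section 2 contains the assumptions and the two theorems. Section 3 treats the Poisson equation and the corrector identity. Section 4 proves both theorems.

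Throughout, $\delta$ is small enough that $\ep\le1$ and $\ep\le(\gamma+1)\delta$. The positive constants $C,c$ may vary from line to line and never depend on $\delta$.

\section{Definitions and main results}

\subsection{Definitions and main assumptions}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Hilbert--Schmidt norm, and $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$. Let $\cE:=C([0,T];\RR^n)$. Let $\mathcal P_2$ be the space of probability measures on $\RR^n$ with finite second moment, with the Wasserstein distance $\mathbb W_2$, and let $\delta_x$ be the Dirac mass at $x$. We group the slow arguments as $u=(x,\mu)\in\mathcal U:=\RR^n\times\mathcal P_2$, with distance $|x-x'|+\mathbb W_2(\mu,\mu')$.

Random elements $\xi^\delta$ of a metric space satisfy the LDP with speed $1/a$ and good rate function $I$ if $I\ge0$ has compact level sets and, for every Borel set $B$,
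\[
-\inf_{B^\circ}I\le\liminf_{\delta\to0}\frac1a\log\PP(\xi^\delta\in B)\le\limsup_{\delta\to0}\frac1a\log\PP(\xi^\delta\in B)\le-\inf_{\overline B}I .
\]

\begin{definition}(Negligible family)
Real random variables $\xi^\delta$ are \emph{negligible} if for each $\eta>0$ there is $c>0$ such that $\PP(|\xi^\delta|>\eta)\le e^{-c/\delta}$ for all small $\delta$. A family of processes is negligible if its supremum norm is.
\end{definition}

Finite sums of negligible families are negligible. Since $a\delta=\lambda^2\to0$, a negligible family satisfies $a^{-1}\log\PP(|\xi^\delta|>\eta)\to-\infty$.

\begin{definition}(Regular function)
A scalar, vector or matrix valued function $F$ on $\mathcal U\times\RR^m$ is \emph{regular} if it is Lipschitz and the derivatives $\partial_xF$, $\partial_yF$, $\partial^2_{yy}F$ exist, are bounded, and are jointly continuous.
\end{definition}

The coefficients satisfy the following conditions.

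\begin{enumerate}
\item[$(\mathbf{A1})$] The maps $b,\sigma,f,g$ are Lipschitz, and for some $\kappa>0$ and all $u,y,y'$,
\begin{equation}\label{diss}
2\langle f(u,y)-f(u,y'),y-y'\rangle+3\|g(u,y)-g(u,y')\|^2\le-\kappa|y-y'|^2 .
\end{equation}
\item[$(\mathbf{A2})$] The maps $b,f,g$ are regular.
\item[$(\mathbf{A3})$] The functions $\sigma(x,\delta_0)$, $f(u,0)$ and $g(u,y)$ are bounded.
\end{enumerate}
The next condition is used only to write the rate function with an inverse matrix.
\begin{enumerate}
\item[$(\mathbf{A4})$] The eigenvalues of $\sigma\sigma^*(u)$ lie in a fixed interval $[c_1,c_2]\subset(0,\infty)$.
\end{enumerate}

\begin{remark}
Conditions $(\mathbf{A1})$, $(\mathbf{A3})$ and $(\mathbf{A4})$ are those of \cite{HLL}. Our $(\mathbf{A2})$ is part of the condition with that name in \cite{HLL}, which also asks for Lions derivatives, further second derivatives, H\"older bounds on them, and smoothness of $\sigma$.
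\end{remark}

\subsection{Standard tools}\label{tools}
Under $(\mathbf{A1})$, system \eqref{sys} has a unique strong solution, and its supremum norm is square integrable \cite[Theorem 4.21]{CD}. We use four further facts.

\smallskip
\textbf{(T1)} \emph{G\"artner--Ellis theorem} \cite[Corollary 4.6.14]{DZ}. Let $\xi^\delta$ be random elements of $\cE$. Suppose they are exponentially tight, that is, for each $L$ some compact set $\mathcal K$ satisfies $\limsup a^{-1}\log\PP(\xi^\delta\notin\mathcal K)\le-L$. Suppose that $\Lambda(\ell)=\lim a^{-1}\log\EE e^{a\ell(\xi^\delta)}$ exists, is finite, and is G\^ateaux differentiable on $\cE^*$. Then the LDP holds with good rate function $\Lambda^*(\varphi)=\sup_\ell\{\ell(\varphi)-\Lambda(\ell)\}$.

\smallskip
\textbf{(T2)} \emph{Exponential equivalence and contraction} \cite[Theorems 4.2.13 and 4.2.1]{DZ}. An LDP with good rate function $I$ passes from $\xi^\delta$ to $\tilde\xi^\delta$ if $a^{-1}\log\PP(d(\xi^\delta,\tilde\xi^\delta)>\eta)\to-\infty$ for all $\eta>0$. It passes to the image under a continuous map $\Gamma$, with good rate function $\varphi\mapsto\inf_{\Gamma^{-1}(\varphi)}I$.

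\smallskip
\textbf{(T3)} \emph{Exponential inequality} \cite[Chapter IV, \S3]{RY}. For a continuous real local martingale $N$ with $N_0=0$, and $\alpha,r>0$,
\[
\PP\Big(\sup_t\big(N_t-\tfrac\alpha2\langle N\rangle_t\big)\ge r\Big)\le e^{-\alpha r}.
\]
Hence, for a bounded progressive matrix process $\Sigma$,
\begin{equation}\label{bern}
\PP\Big(\sup_{s\le t'\le t}\Big|\int_s^{t'}\Sigma\,dW\Big|>r\Big)\le Ce^{-cr^2/(t-s)},
\end{equation}
where $C,c$ depend only on the bound and the dimension. In particular, $\sqrt\delta\int_0^\cdot\Sigma^\delta dW$ is negligible when the $\Sigma^\delta$ are uniformly bounded.

\smallskip
\textbf{(T4)} \emph{Dependence on the initial point} \cite[Chapter 5, \S5]{Fr}. Suppose the coefficients of an SDE have bounded continuous first and second derivatives. Then its solution $Y^y_t$ is twice mean-square differentiable in $y$. The derivatives solve the formally differentiated equations and have moments of all orders. If $F$ has bounded continuous first and second derivatives, then $\EE F(Y^y_t)$ is $C^2$ in $y$ and can be differentiated twice under the expectation.

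\subsection{Main results}
For $u\in\mathcal U$, let $Y^{u,y}$ solve the frozen equation
\begin{equation}\label{frozen}
dY_t=f(u,Y_t)\,dt+g(u,Y_t)\,dW^2_t,\qquad Y_0=y.
\end{equation}
Its generator is $\bL_u\phi=\langle f(u,\cdot),\partial_y\phi\rangle+\frac12\operatorname{Tr}[gg^*(u,\cdot)\partial^2_{yy}\phi]$, acting componentwise. Let $\nu^u$ be its invariant probability measure. For regular $F$, set
\begin{equation}\label{Phi}
\bar F(u):=\int F(u,y)\,\nu^u(dy),\qquad \Phi^F(u,y):=\int_0^\infty\big[\EE F(u,Y^{u,y}_t)-\bar F(u)\big]\,dt,
\end{equation}
and write $\Phi:=\Phi^b$. Subsection \ref{poisson} shows that these objects are well defined, and that $\bar b$ is Lipschitz and differentiable in $x$. The averaged equation
\[
\frac{d\bar X_t}{dt}=\bar b(\bar u_t),\qquad \bar u_t:=(\bar X_t,\delta_{\bar X_t}),\qquad \bar X_0=x_0,
\]
therefore has a unique solution, and $t\mapsto\bar u_t$ is Lipschitz on $[0,T+1]$. Put
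\begin{gather*}
\nu_t:=\nu^{\bar u_t},\qquad A_t:=\partial_x\bar b(\bar u_t),\qquad G(t,y):=\big(\sigma(\bar u_t),\ \sqrt\gamma\,(\partial_y\Phi\,g)(\bar u_t,y)\big)\in\RR^{n\times(d_1+d_2)},\\
Q_t:=\int GG^*(t,y)\,\nu_t(dy)=\sigma\sigma^*(\bar u_t)+\gamma\int(\partial_y\Phi\,g)(\partial_y\Phi\,g)^*(\bar u_t,y)\,\nu_t(dy).
\end{gather*}
An infimum over the empty set is $+\infty$.

\medskip
\textbf{Regime 1: $\gamma=0$.}

\begin{theorem}\label{th1}
Assume $(\mathbf{A1})$--$(\mathbf{A3})$ and $\gamma=0$. Then $Z^\delta$ satisfies the LDP in $\cE$ with speed $\delta/\lambda^2$ and good rate function
\begin{equation}\label{I1}
I(\varphi)=\inf\Big\{\frac12\int_0^T|h_t|^2dt:\ h\in L^2([0,T];\RR^{d_1}),\ \varphi=\int_0^\cdot\big(A_s\varphi_s+\sigma(\bar u_s)h_s\big)ds\Big\}.
\end{equation}
If $(\mathbf{A4})$ also holds, then
\begin{equation}\label{Iexp}
I(\varphi)=\begin{cases}\displaystyle\frac12\int_0^T\big|Q_t^{-1/2}(\dot\varphi_t-A_t\varphi_t)\big|^2dt,&\varphi\text{ absolutely continuous, }\varphi_0=0,\\[2mm]+\infty,&\text{otherwise.}\end{cases}
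\end{equation}
\end{theorem}

\textbf{Regime 2: $\gamma\in(0,\infty)$.} We recall the following notion only to state the rate function in the form given in \cite{HLL}.

\begin{definition}(Viable pair)
Let $\varphi\in\cE$ and let $\mathbf P$ be a measure on $\RR^{d_1+d_2}\times\RR^m\times[0,T]$. The pair $(\varphi,\mathbf P)$ is \emph{viable} if $\int(|h|^2+|y|^2)\,d\mathbf P<\infty$, if $\mathbf P(dh\,dy\,dt)=\mathbf p(dh|y,t)\,\nu_t(dy)\,dt$ for a stochastic kernel $\mathbf p$, and if
\[
\varphi_t=\int_{\{s\le t\}}\big(A_s\varphi_s+G(s,y)h\big)\,\mathbf P(dh\,dy\,ds),\qquad t\in[0,T].
\]
\end{definition}

\begin{theorem}\label{th2}
Assume $(\mathbf{A1})$--$(\mathbf{A3})$ and $\gamma\in(0,\infty)$. Then $Z^\delta$ satisfies the LDP in $\cE$ with speed $\delta/\lambda^2$ and good rate function
\begin{equation}\label{I2}
I(\varphi)=\inf\Big\{\frac12\int|h|^2\,\mathbf P(dh\,dy\,dt):\ (\varphi,\mathbf P)\text{ is viable}\Big\}.
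\end{equation}
If $(\mathbf{A4})$ also holds, then $I$ is given by \eqref{Iexp}.
\end{theorem}

\begin{remark}
These two theorems contain the two main theorems of \cite{HLL}. Our $Q_t$ is their $Q_1(\bar u_t)$ in Regime 1 and their $Q_2(\bar u_t)$ in Regime 2. In \cite{HLL}, $(\mathbf{A4})$ is assumed for the whole of Theorem \ref{th2}.
\end{remark}

\section{Preliminaries}

From now on we assume $(\mathbf{A1})$--$(\mathbf{A3})$, \eqref{dev} and \eqref{reg}.

\subsection{Poisson equation}\label{poisson}
Taking $y'=0$ in \eqref{diss} and using $(\mathbf{A3})$ gives
\begin{equation}\label{lyap}
2\langle f(u,y),y\rangle+\|g(u,y)\|^2\le-\tfrac\kappa2|y|^2+C.
\end{equation}
It\^o's formula and \eqref{diss} give $\EE|Y^{u,y}_t-Y^{u,y'}_t|^2\le e^{-\kappa t}|y-y'|^2$. So the frozen semigroup is a strict $\mathbb W_2$-contraction and has a unique invariant probability measure $\nu^u$. By \eqref{lyap}, $\int|y|^2\nu^u(dy)\le C$. It follows that, for regular $F$ and uniformly in $u$,
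\begin{equation}\label{mix}
|\EE F(u,Y^{u,y}_t)-\bar F(u)|\le Ce^{-\kappa t/2}(1+|y|).
\end{equation}

\begin{lemma}\label{pois}
Let $F$ be regular. Then $\Phi^F$, $\partial_y\Phi^F$ and $\partial_{yy}^2\Phi^F$ are jointly continuous, the last two are bounded, $|\Phi^F(u,y)|\le C(1+|y|)$, and
\begin{equation}\label{PE}
\bL_u\Phi^F(u,\cdot)=\bar F(u)-F(u,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ and $U$ be the first and second derivatives of $Y^{u,y}$ in $y$ along a unit vector $e$. By (T4), $J_0=e$, $U_0=0$, and
\begin{align*}
dJ&=\partial_yf\,J\,dt+\partial_yg\,J\,dW^2,\\
dU&=\big(\partial_yf\,U+\partial^2_{yy}f(J,J)\big)dt+\big(\partial_yg\,U+\partial^2_{yy}g(J,J)\big)dW^2,
\end{align*}
with coefficients evaluated at $(u,Y^{u,y}_t)$. Letting $y'\to y$ in \eqref{diss} gives $2\langle\partial_yf\,\xi,\xi\rangle+3\|\partial_yg\,\xi\|^2\le-\kappa|\xi|^2$ for all $\xi$. By It\^o's formula and Young's inequality,
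\begin{align*}
\frac d{dt}\EE|J|^4&\le2\EE\Big[|J|^2\big(2\langle\partial_yf\,J,J\rangle+3\|\partial_yg\,J\|^2\big)\Big]\le-2\kappa\EE|J|^4,\\
\frac d{dt}\EE|U|^2&\le\EE\Big[2\langle\partial_yf\,U,U\rangle+2\|\partial_yg\,U\|^2+C|U||J|^2+C|J|^4\Big]\le-\frac\kappa2\EE|U|^2+C\EE|J|^4.
\end{align*}
Thus $\EE|J_t|^4+\EE|U_t|^2\le Ce^{-\kappa t/2}$. The first two derivatives of $F_t(u,y):=\EE F(u,Y^{u,y}_t)$ along $e$ are
\[
\EE[\partial_yF\,J_t]\qquad\text{and}\qquad\EE[\partial^2_{yy}F(J_t,J_t)+\partial_yF\,U_t],
\]
so both are bounded by $Ce^{-\kappa t/4}$.

The function $F_t$ and these derivatives are continuous in $(u,y)$. Indeed, along a convergent sequence $(u_k,y_k)$ the processes $Y$ converge in every $L^p$ by Gronwall's lemma. The bounded coefficients of the two linear equations then converge in measure, and Gronwall's lemma gives the convergence in $L^p$ of $J$, and then of $U$. By \eqref{mix}, $\bar F$ is the uniform limit of $F_t(\cdot,0)$, so it is continuous too. Integrating in $t$ proves the continuity statements and the bounds.

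Finally, the Markov property gives
\[
\EE\Phi^F(u,Y^{u,y}_t)-\Phi^F(u,y)=\int_0^t[\bar F(u)-F_s(u,y)]\,ds.
\]
Apply It\^o's formula on the left, divide by $t$, and let $t\to0$ to get \eqref{PE}.
\end{proof}

We now let the generator and the Poisson solution carry different parameters. For $v,u\in\mathcal U$, set
\[
B^F(v,u,y):=F(v,y)+\big[\bL_v\Phi^F(u,\cdot)\big](y),
\]
and let $D^F(v,u,y)$ be the derivative of $B^F$ in the $\RR^n$-component of $v$. This derivative falls only on $F$, $f$ and $gg^*$. By Lemma \ref{pois} and the boundedness of $g$, the function $B^F$ is Lipschitz in $v$ uniformly in $(u,y)$, and $D^F$ is bounded and continuous. Equation \eqref{PE} says that
\begin{equation}\label{diag}
B^F(u,u,y)=\bar F(u).
\end{equation}

\begin{lemma}\label{linresp}
If $F$ is regular, then $\bar F$ is Lipschitz and differentiable in $x$, with
\begin{equation}\label{resp}
\partial_x\bar F(u)=\int D^F(u,u,y)\,\nu^u(dy).
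\end{equation}
Moreover, $u\mapsto\nu^u$ is weakly continuous.
\end{lemma}

\begin{proof}
It\^o's formula for the stationary frozen process gives $\int\bL_v\Phi^F(u,\cdot)\,d\nu^v=0$. With \eqref{diag}, this yields
\[
\bar F(v)-\bar F(u)=\int\big[B^F(v,u,y)-B^F(u,u,y)\big]\,\nu^v(dy).
\]
Hence $\bar F$ is Lipschitz. Taking $F\in C_c^\infty(\RR^m)$ proves the weak continuity. For $u=(x,\mu)$ and $v=(x+\xi,\mu)$, the right side equals
\[
\Big(\int\int_0^1D^F\big((x+\theta\xi,\mu),u,y\big)\,d\theta\,\nu^v(dy)\Big)\xi.
\]
As $\xi\to0$, the inner integral tends to $D^F(u,u,y)$ boundedly and locally uniformly in $y$, while $\nu^v\to\nu^u$ weakly. This proves \eqref{resp}.
\end{proof}

In particular, $A_t$ and $Q_t$ are continuous in $t$.

\subsection{A priori estimate and corrector identity}
We now drop the index $\delta$ from $X^\delta$ and $Y^\delta$, and write
\begin{gather*}
u_t:=(X_t,\cL_{X_t}),\qquad w_t:=\mathbb W_2(\cL_{X_t},\delta_{\bar X_t})=\big(\EE|X_t-\bar X_t|^2\big)^{1/2},\\
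K:=\Big(1+\ep\|Y\|_\infty^2+\int_0^T|Y_t|^2dt\Big)^{1/2}.
\end{gather*}

\begin{lemma}\label{energy}
We have $\EE K^2\le C$, and $\PP(K>C_0)\le e^{-c/\delta}$ for some constant $C_0$. In particular, $\sqrt\delta K/\lambda$ and $\sqrt\delta K$ are negligible.
\end{lemma}

\begin{proof}
Let $N_t:=2\sqrt\ep\int_0^t\langle Y_s,g(u_s,Y_s)\,dW^2_s\rangle$. Since $g$ is bounded, $\langle N\rangle_t\le C_1\ep\int_0^t|Y_s|^2ds$. With $\alpha:=\kappa/(2C_1\ep)$, It\^o's formula and \eqref{lyap} give
\[
\ep|Y_t|^2+\frac\kappa4\int_0^t|Y_s|^2ds\le C+N_t-\frac\kappa4\int_0^t|Y_s|^2ds\le C+N_t-\frac\alpha2\langle N\rangle_t.
\]
By (T3), $\PP(K^2>C(1+r))\le e^{-cr/\ep}$ for all $r>0$. The claims follow because $\ep\le C\delta$ and $\sqrt\delta/\lambda\to0$.
\end{proof}

For regular $F$, define
\begin{align*}
\Psi^F(t,y)&:=\frac1{\sqrt\ep}\int_t^{t+\sqrt\ep}\Phi^F(\bar u_r,y)\,dr,\\
H^F_t&:=\frac1{\sqrt\ep}\int_t^{t+\sqrt\ep}\!\!\int_0^1D^F\Big(\big(\bar X_t+\theta(X_t-\bar X_t),\delta_{\bar X_t}\big),\bar u_r,Y_t\Big)\,d\theta\,dr.
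\end{align*}
Both $\partial_y\Psi^F$ and $H^F$ are bounded uniformly in $\delta$. The next lemma is the main step of the proof.

\begin{lemma}\label{corr}
For regular $F$ and $t\in[0,T]$,
\begin{equation}\label{key}
\int_0^t\big[F(u_s,Y_s)-\bar F(\bar u_s)\big]ds=\int_0^tH^F_s(X_s-\bar X_s)\,ds+\sqrt\ep\int_0^t\partial_y\Psi^F(s,Y_s)\,g(u_s,Y_s)\,dW^2_s+R^F_t,
\end{equation}
where $|R^F_t|\le C\sqrt\ep\,K+C\int_0^tw_s\,ds$.
\end{lemma}

\begin{proof}
We omit the index $F$. By Lemma \ref{pois}, $\Psi$ is $C^{1,2}$ and $|\Psi|+\sqrt\ep\,|\partial_t\Psi|\le C(1+|y|)$. It\^o's formula for $\ep\Psi(t,Y_t)$ gives
\begin{align*}
\int_0^tF(u_s,Y_s)\,ds={}&\int_0^t\frac1{\sqrt\ep}\int_s^{s+\sqrt\ep}B(u_s,\bar u_r,Y_s)\,dr\,ds+\sqrt\ep\int_0^t\partial_y\Psi(s,Y_s)\,g(u_s,Y_s)\,dW^2_s\\
&+\ep\Big[\Psi(0,y_0)-\Psi(t,Y_t)+\int_0^t\partial_s\Psi(s,Y_s)\,ds\Big].
\end{align*}
The second line is bounded by $C\sqrt\ep\,K$.

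Let $r\in[s,s+\sqrt\ep]$. Since $B$ is Lipschitz in its first argument, and $\bar F$ and $t\mapsto\bar u_t$ are Lipschitz, \eqref{diag} gives, uniformly in $y$,
\begin{align*}
B(u_s,\bar u_r,y)&=B\big((X_s,\delta_{\bar X_s}),\bar u_r,y\big)+O(w_s),\\
\bar F(\bar u_s)&=B(\bar u_r,\bar u_r,y)+O(\sqrt\ep)=B\big((\bar X_s,\delta_{\bar X_s}),\bar u_r,y\big)+O(\sqrt\ep).
\end{align*}
Subtract, set $y=Y_s$, and average over $r$. By the fundamental theorem of calculus the result is $H_s(X_s-\bar X_s)+O(w_s+\sqrt\ep)$. Integrating in $s$ proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

\subsection{The linear equation}
Take $F=b$ in Lemma \ref{corr}, and put
\[
H^\delta:=H^b,\qquad G^\delta_t:=\Big(\sigma(u_t),\ \sqrt{\ep/\delta}\;\partial_y\Psi^b(t,Y_t)\,g(u_t,Y_t)\Big).
\]
Then
\begin{equation}\label{lin}
X_t-\bar X_t=\int_0^tH^\delta_s(X_s-\bar X_s)\,ds+\sqrt\delta\int_0^tG^\delta_s\,dW_s+R^b_t.
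\end{equation}

\begin{proposition}\label{apriori}
We have $\|w\|_\infty\le C\sqrt\delta$, and $G^\delta$ is bounded uniformly in $\delta$. The processes $X-\bar X$ and $R^F/\lambda$ are negligible, for every regular $F$.
\end{proposition}

\begin{proof}
By $(\mathbf{A1})$ and $(\mathbf{A3})$, $\|\sigma(u_t)\|\le C+C\,\mathbb W_2(\cL_{X_t},\delta_0)$, so $\|G^\delta_t\|\le C(1+w_t)$. Gronwall's lemma applied pathwise to \eqref{lin} gives
\begin{equation}\label{gron}
|X_t-\bar X_t|\le C\Big(\sqrt\delta\sup_{s\le t}\Big|\int_0^sG^\delta dW\Big|+\sqrt\delta K+\int_0^tw_s\,ds\Big).
\end{equation}
Taking second moments, with Doob's inequality and Lemma \ref{energy}, yields $w_t^2\le C\delta+C\int_0^tw_s^2\,ds$. Hence $w_t\le C\sqrt\delta$. So $G^\delta$ is bounded and $\|R^F\|_\infty\le C\sqrt\delta K$. The remaining claims follow from \eqref{gron}, \eqref{bern} and Lemma \ref{energy}.
\end{proof}

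\subsection{Averaging of the coefficients}

\begin{proposition}\label{aver}
The processes $\int_0^\cdot(H^\delta_s-A_s)\,ds$ and $\int_0^\cdot(G^\delta_sG^{\delta*}_s-Q_s)\,ds$ are negligible.
\end{proposition}

\begin{proof}
Let $q^\delta_t$ and $q(t,y)$ be corresponding entries, either of $H^\delta_t$ and $D^b(\bar u_t,\bar u_t,y)$, or of $G^\delta_tG^{\delta*}_t$ and $GG^*(t,y)$. In both cases $q^\delta$ and $q$ are uniformly bounded, and $q(t,y)$ is a continuous function of $(\bar X_t,y)$. By \eqref{resp} and the definition of $Q$, we must show that
\[
\Xi_t:=\int_0^t\Big[q^\delta_s-\int q(s,y)\,\nu_s(dy)\Big]ds
\]
is negligible.

Fix $\eta\in(0,1)$. Choose $F\in C_c^\infty(\RR^n\times\RR^m)$ with $|F|\le1+\sup|q|$ and
\[
|F(\bar X_t,y)-q(t,y)|\le\eta\qquad\text{for }t\le T,\ |y|\le\eta^{-1/2}.
\]
The functions $D^b,\partial_y\Phi,\sigma,g,F$ are continuous, hence uniformly continuous at the points of any compact set. Also $\ep/\delta\to\gamma$ and $\|w\|_\infty\to0$. So there is $\rho>0$ such that, for all small $\delta$ and on the event $\{\|X-\bar X\|_\infty\le\rho\}$, we have $|q^\delta_t-F(X_t,Y_t)|\le2\eta$ whenever $|Y_t|\le\eta^{-1/2}$. When $|y|>\eta^{-1/2}$, we use boundedness and $1\le\eta|y|^2$. On that event we thus have, with $C$ independent of $\eta$,
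\[
|q^\delta_t-F(X_t,Y_t)|\le C\eta(1+|Y_t|^2),\qquad\Big|\bar F(\bar u_t)-\int q(t,y)\,\nu_t(dy)\Big|\le C\eta .
\]
Therefore, on $\{\|X-\bar X\|_\infty\le\rho,\ K\le C_0\}$,
\[
\|\Xi\|_\infty\le C\eta+\sup_{t\le T}\Big|\int_0^t\big[F(X_s,Y_s)-\bar F(\bar u_s)\big]ds\Big|.
\]
By Lemma \ref{energy} and Proposition \ref{apriori}, this event fails with probability at most $e^{-c/\delta}$, where $c>0$ depends on $\eta$. The supremum is negligible, because $F$ is regular and each term on the right of \eqref{key} is negligible by Proposition \ref{apriori} and \eqref{bern}. As $\eta$ is arbitrary, $\Xi$ is negligible.
\end{proof}

\subsection{Large deviations of the martingale}
Each $\ell\in\cE^*$ has the form $\ell(\varphi)=\int\langle\varphi_t,\pi(dt)\rangle$ for a finite vector measure $\pi$. Put $\theta_s:=\pi((s,T])$, a function of bounded variation. Integration by parts gives $\ell(\varphi)=\int_0^T\langle\theta_s,d\varphi_s\rangle$ for continuous semimartingales $\varphi$ starting at $0$. Define
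\[
\Lambda(\ell):=\frac12\int_0^T\langle Q_s\theta_s,\theta_s\rangle\,ds,\qquad M^\delta:=\frac1{\sqrt a}\int_0^\cdot G^\delta_s\,dW_s .
\]

\begin{proposition}\label{mart}
The family $M^\delta$ satisfies the LDP in $\cE$ with speed $1/a$ and good rate function $\Lambda^*$.
\end{proposition}

\begin{proof}
The quadratic form $\Lambda$ is finite and G\^ateaux differentiable. We check the other two hypotheses of (T1).

\smallskip
\textbf{Step 1: exponential tightness.} Let $\mathcal K_L$ be the set of $\varphi\in\cE$ with $\varphi_0=0$ such that, for every $k\ge0$, the increments of $\varphi$ over the $2^k$ dyadic intervals of length $2^{-k}T$ are at most $L2^{-k/4}$. This set is closed, and bounded in the $\frac14$-H\"older norm by dyadic chaining, so it is compact. By \eqref{bern}, once $aL^2$ is large,
\[
\PP(M^\delta\notin\mathcal K_L)\le C\sum_{k\ge0}2^k\exp\big(-caL^22^{k/2}\big)\le Ce^{-caL^2}.
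\]

\textbf{Step 2: Laplace transform.} Fix $\ell$ and let $V^\delta:=\frac12\int_0^T|G^{\delta*}_s\theta_s|^2ds$. Since $a\ell(M^\delta)=\sqrt a\int_0^T\langle G^{\delta*}_s\theta_s,dW_s\rangle$ has a bounded integrand,
\begin{equation}\label{expm}
\EE e^{a\ell(M^\delta)-aV^\delta}=1,\qquad\EE e^{2a\ell(M^\delta)}\le e^{Ca}.
\end{equation}
The function $\theta\theta^*$ has bounded variation, so Proposition \ref{aver} and integration by parts show that $V^\delta-\Lambda(\ell)$ is negligible. For $\eta>0$, let $\Omega_\eta:=\{|V^\delta-\Lambda(\ell)|\le\eta\}$. By the Cauchy--Schwarz inequality and $a\delta\to0$,
\[
\EE\big[e^{a\ell(M^\delta)-aV^\delta};\Omega_\eta^c\big]\le\EE\big[e^{a\ell(M^\delta)};\Omega_\eta^c\big]\le e^{Ca-c/\delta}\to0.
\]
The identity in \eqref{expm} now gives
\[
(1-o(1))\,e^{a(\Lambda(\ell)-\eta)}\le\EE e^{a\ell(M^\delta)}\le e^{a(\Lambda(\ell)+\eta)}+o(1).
\]
Since $\Lambda(\ell)\ge0$ and $\eta$ is arbitrary, $a^{-1}\log\EE e^{a\ell(M^\delta)}\to\Lambda(\ell)$.
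\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
\textbf{Step 1: the LDP.} Let $C_*$ bound $\|H^\delta_t\|$ and $\|A_t\|$. Let $\mathcal M$ be the set of $C_*$-Lipschitz paths $\beta:[0,T]\to\RR^{n\times n}$ with $\beta_0=0$, with the uniform metric. For $(\beta,\psi)\in\mathcal M\times\cE$, let $\varphi=\Gamma(\beta,\psi)$ be the unique solution of
\[
\varphi_t=\int_0^t\dot\beta_s\varphi_s\,ds+\psi_t.
\]
The map $\Gamma$ is continuous. Indeed, if $(\beta^k,\psi^k)\to(\beta,\psi)$, Gronwall's lemma gives
\[
\|\Gamma(\beta^k,\psi^k)-\varphi\|_\infty\le e^{C_*T}\Big(\|\psi^k-\psi\|_\infty+\Big\|\int_0^\cdot(\dot\beta^k_s-\dot\beta_s)\varphi_s\,ds\Big\|_\infty\Big).
\]
The last term tends to $0$ if $\varphi$ is replaced by a step function. It therefore tends to $0$ for $\varphi$ itself, by uniform approximation and $\|\dot\beta^k-\dot\beta\|\le2C_*$.

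Dividing \eqref{lin} by $\lambda$ gives
\[
Z^\delta=\Gamma\Big(\int_0^\cdot H^\delta_s\,ds,\ M^\delta+R^b/\lambda\Big).
\]
By Propositions \ref{apriori} and \ref{aver}, the argument of $\Gamma$ differs from $(\int_0^\cdot A_s\,ds,M^\delta)$ by a negligible process. The first component of the latter pair is a fixed path. So Proposition \ref{mart} and (T2) show that $Z^\delta$ satisfies the LDP with speed $1/a=\delta/\lambda^2$ and good rate function
\begin{equation}\label{rate}
I(\varphi)=\Lambda^*\Big(\varphi-\int_0^\cdot A_s\varphi_s\,ds\Big).
\end{equation}

\textbf{Step 2: the rate function.} Let $\mathcal H$ be a Hilbert space, and let $S:\mathcal H\to\cE$ be a bounded linear map with $\frac12\|S^*\ell\|_{\mathcal H}^2=\Lambda(\ell)$ for all $\ell$. We claim that
\begin{equation}\label{dual}
\Lambda^*(\psi)=\inf\big\{\tfrac12\|h\|_{\mathcal H}^2:\ Sh=\psi\big\}.
\end{equation}
If $Sh=\psi$, then $\ell(\psi)-\Lambda(\ell)=\langle S^*\ell,h\rangle-\frac12\|S^*\ell\|_{\mathcal H}^2\le\frac12\|h\|_{\mathcal H}^2$. Conversely, suppose $\Lambda^*(\psi)<\infty$. Optimizing over multiples of $\ell$ gives $\ell(\psi)^2\le2\Lambda^*(\psi)\|S^*\ell\|_{\mathcal H}^2$. By the Riesz theorem, the functional $S^*\ell\mapsto\ell(\psi)$ is represented by some $h$ with $\|h\|_{\mathcal H}^2\le2\Lambda^*(\psi)$. Then $\ell(Sh)=\ell(\psi)$ for all $\ell$, so $Sh=\psi$. This proves \eqref{dual}. We insert it into \eqref{rate} with three choices of $S$.

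(i) Take $\mathcal H=L^2([0,T];\RR^n)$ and $Sh=\int_0^\cdot Q_s^{1/2}h_s\,ds$, so that $S^*\ell=Q^{1/2}\theta$. Under $(\mathbf{A4})$ we have $Q_t\ge c_1\mathrm{Id}$, and \eqref{Iexp} follows in both regimes.

(ii) If $\gamma=0$, take $\mathcal H=L^2([0,T];\RR^{d_1})$ and $Sh=\int_0^\cdot\sigma(\bar u_s)h_s\,ds$, so that $S^*\ell=\sigma^*\theta$. This gives \eqref{I1}.

(iii) Take $\mathcal H=L^2(\nu_t(dy)\,dt;\RR^{d_1+d_2})$ and $Sh=\int_0^\cdot\int G(s,y)h(s,y)\,\nu_s(dy)\,ds$, so that $S^*\ell=G^*\theta$. We obtain \eqref{I2} with the infimum restricted to Dirac kernels $\mathbf p(\cdot|y,t)=\delta_{h(t,y)}$; the moment condition in $y$ holds automatically. The restriction does not change the infimum. Replacing a kernel by the Dirac mass at its mean preserves viability, and by Jensen's inequality it does not increase the cost. This gives \eqref{I2} and completes the proof.
\end{proof}

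\end{document}
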